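\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cB}{\mathcal B}
\newcommand{\sums}{\sideset{}{^*}\sum}

\title[Divisor problem modulo a prime power]
{A short proof for the divisor problem in arithmetic progressions
modulo a prime power}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Liu, Shparlinski and Zhang have shown that the divisor function on $[1,X]$
is equidistributed in the reduced classes modulo $q=p^k$ for
$q\le X^{2/3+\sigma}$, uniformly in the odd prime $p$ and in $k\ge k_0$.
We give a short proof from first principles, whose only analytic tools are
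geometric series, partial summation and the Cauchy inequality. It also
covers $p=2$ and gives explicit values of $\sigma$ and $k_0$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Write $d(n)$ for the number of positive divisors of $n$. Given $X\ge2$ and
coprime integers $a$ and $q\ge1$, put
$$
D(X;q,a):=\sum_{\substack{n\le X\\ n\equiv a\bmod q}}d(n)
$$
and
$$
E(X;q,a):=D(X;q,a)-\frac1{\varphi(q)}
\sum_{\substack{n\le X\\ \gcd(n,q)=1}}d(n).
$$
Selberg and Hooley deduced from the Weil bound that $E(X;q,a)$ is smaller
than $X/q$ by a power of $X$ when $q\le X^{2/3-\varepsilon}$;
see~\cite{PoVau}. Larger moduli are accessible on average,
see~\cite{Banks,Fouvry,GrMe}. Individual moduli beyond $X^{2/3}$ were first
treated by Irving~\cite{Irving}, in the case where $q$ is squarefree and has
only small prime factors.

For $q=p^k$ with $p$ odd and $k\ge7$ fixed, the exponent $2/3$ was passed by
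Khan~\cite{Khan}. He evaluates the relevant Kloosterman sums in terms of
square roots modulo $q$, expands these roots along progressions of
difference $p$, and applies Weyl differencing to a polynomial of degree
$k-1$. The saving therefore decays exponentially in $k$.

Liu, Shparlinski and Zhang~\cite{LSZ} obtained a saving independent of $k$.
They use progressions of difference $p^s$, which lead to polynomials of
large but bounded degree, and estimate the resulting sums by a theorem of
Korobov. To apply it, they count zeros of many derivatives of these
polynomials, by means of a theorem of Konyagin on congruences and a study of
the $p$-adic orders of binomial coefficients; see~\cite[Section~3]{LSZ}.

\subsection{Our results}

We give a simpler proof of the main result of~\cite{LSZ}, in the following
explicit form, where $p=2$ is also allowed.

\begin{theorem}\label{thm:div}
Let $k_0=8000$ and $\sigma=10^{-4}$. If $q=p^k\le X^{2/3+\sigma}$, where $p$
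is any prime and $k\ge k_0$, and if $p\nmid a$, then
$$
E(X;q,a)\ll\frac{X}{q^{1+\sigma}}
$$
with an absolute implied constant.
\end{theorem}

As in the earlier work, the gain comes from cancellation among the
Kloosterman sums
$$
S(n,a;q):=\sums_{b\bmod q}e\left(\frac{nb+a\bar b}{q}\right).
$$
The case $\theta=0$ of the next statement contains the other theorem
of~\cite{LSZ}. By an \emph{interval} we always mean a finite set $I$ of
consecutive integers, and $|I|$ is its cardinality.

\begin{theorem}\label{thm:kl}
Every $\lambda>0$ admits $k_1$ and $\tau>0$ with the following property.
Let $q=p^k$ with $p$ prime and $k\ge k_1$, let $p\nmid a$, $\theta\in\R$ and
$N\ge q^\lambda$. Then for every interval $J$ with $|J|\le N$,
$$
\sum_{n\in J}S(n,a;q)e(\theta n)\ll Nq^{1/2-\tau}.
$$
For $\lambda=1/4$ one can take $k_1=4000$ and $\tau=1/2000$.
\end{theorem}

We need it only through its consequence for incomplete sums.

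\begin{cor}\label{cor:inc}
Let $q=p^k$ with $p$ prime and $k\ge8000$, and let $\tau=1/2000$. For every
integer $h$ and every interval $I$,
$$
\sums_{u\in I}e\left(\frac{h\bar u}{q}\right)
\ll\gcd(h,q)\left(|I|q^{-1/4-\tau}+q^{1/2-\tau}\right)\log q.
$$
\end{cor}

\begin{remark}
Three changes shorten the argument of~\cite{LSZ}. First, we choose the
difference of the progressions so that the leading coefficient of the phase
has a denominator which is large, but smaller than the length of the sum.
This coefficient alone then forces cancellation, and for
Theorem~\ref{thm:div} a quintic suffices. The theorems of Korobov and
Konyagin and the estimates of $p$-adic orders drop out. Second, the identity
$S(nw^2,a;q)=S(nw,aw;q)$ makes the phase a polynomial without any evaluation
of Kloosterman or Gauss sums. Third, the twist $e(\theta n)$ costs nothing,
so finite Fourier inversion can replace smoothing and Poisson summation.
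The Weil bound is not used.
\end{remark}

\begin{remark}
The idea of expanding a square root along progressions and then differencing
is taken from~\cite{Khan}, and that of bounding the degree by using a high
power of $p$ as the difference is taken from~\cite{LSZ}. The reduction in
Section~\ref{sec:div} is standard and is close to that of
Irving~\cite{Irving}. Lemma~\ref{lem:weyl} is a crude form of Weyl's
inequality, and Lemma~\ref{lem:stat} is the first step of the usual
stationary phase method~\cite[Section~12.3]{IwKow}; we prove both. A general
theory combining completion and differencing modulo prime powers has been
developed by Mili\'cevi\'c~\cite{Mil}. We do not use it, and we have not
tried to optimise the constants.
\end{remark}

\subsection{Notation}

Throughout, $q=p^k$ with $p$ prime, and $e(x)=\exp(2\pi ix)$. A star
restricts a sum to integers not divisible by $p$, and $\bar u$ is an integer
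with $u\bar u\equiv1\pmod q$. Denominators of rational numbers are taken in
lowest terms. All constants implied by $O$ and $\ll$ are absolute. We often
use the bound
\begin{equation}\label{eq:geom}
\left|\sum_{t\in I}e(\alpha t)\right|\le\frac1{|\sin\pi\alpha|}
\le\frac1{2\|\alpha\|}\qquad(\alpha\notin\Z),
\end{equation}
where $I$ is an interval and $\|\alpha\|$ is the distance from $\alpha$
to $\Z$.

\section{Proof of Theorem~\ref{thm:div}}\label{sec:div}

In this section $k\ge8000$ and $\tau=1/2000$. We use the case $\lambda=1/4$
of Theorem~\ref{thm:kl}, whose proof is given in Section~\ref{sec:kl}.

\begin{proof}[Proof of Corollary~\ref{cor:inc}]
Suppose first that $p\nmid h$; in this case we use only $k\ge4000$. By
orthogonality,
$$
\sums_{u\in I}e\left(\frac{h\bar u}q\right)
=\frac1q\sum_{-q/2<n\le q/2}S(n,h;q)\sum_{u\in I}e\left(-\frac{nu}q\right).
$$
Let $N=\lceil q^{1/4}\rceil$. For the terms with $|n|\le N$, we fix $u$ and
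apply Theorem~\ref{thm:kl} with $\theta=-u/q$. These terms contribute
$O(|I|q^{-1/4-\tau})$.

For the other terms, write $I=\{u_0,\dots,u_1\}$, so that
$$
\frac1q\sum_{u\in I}e\left(-\frac{nu}q\right)
=\frac{e(-n(u_0-\frac12)/q)-e(-n(u_1+\frac12)/q)}{2iq\sin(\pi n/q)}.
$$
Split the remaining range of $n$ into blocks $jN<\pm n\le(j+1)N$ with
$1\le j\le q$. On each block the weight $1/(q|\sin(\pi n/q)|)$ is monotonic
and at most $1/(jN)$. By Theorem~\ref{thm:kl} and partial summation, the
block contributes $O(q^{1/2-\tau}/j)$. Summing over $j$ settles the case
$p\nmid h$.

In general, let $g=\gcd(h,q)$. If $g>q^{1/2}$, the claim follows from the
trivial bound $|I|$. Otherwise $q/g$ is a power of $p$ with exponent at least
$4000$, and the claim follows from the case just treated, applied to $h/g$
and $q/g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:div}]
For an interval $I$ and a real $V>0$, let $R(I,V)$ count the solutions of
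$uv\equiv a\pmod q$ with $u\in I$ and $1\le v\le V$. Then
$$
R(I,V)=\frac1q\sum_{-q/2<h\le q/2}\ \sum_{1\le v\le V}
e\left(-\frac{hv}q\right)\sums_{u\in I}e\left(\frac{ah\bar u}q\right).
$$
For $h\ne0$, the sum over $v$ is $O(q/|h|)$ by~\eqref{eq:geom}. Also
$$
\sum_{1\le h\le q}\frac{\gcd(h,q)}h
\le\sum_{g\mid q}\ \sum_{1\le j\le q}\frac1j\ll\log^2q.
$$
Separating the term $h=0$ and applying Corollary~\ref{cor:inc} to the others,
we obtain
\begin{equation}\label{eq:box}
R(I,V)=\frac Vq\sums_{u\in I}1
+O\left(\left(|I|q^{-1/4-\tau}+q^{1/2-\tau}\right)\log^3q\right).
\end{equation}

Now put $Y=X^{1/2}$ and $\delta=q^{3/4-\tau/2}/Y$. Since $\tau=5\sigma$ and
$q\le X^{2/3+\sigma}$,
\begin{equation}\label{eq:delta}
\delta q^\sigma\le X^{(2/3+\sigma)(3/4-3\sigma/2)-1/2}\le X^{-\sigma/4}.
\end{equation}
In particular $\delta<1$. The definition of $\delta$ also gives
\begin{equation}\label{eq:balance}
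Yq^{-1/4-\tau}\le Yq^{-1/4-\tau/2}=\delta^{-1}q^{1/2-\tau}=\delta X/q.
\end{equation}

Dirichlet's hyperbola identity reads
$$
D(X;q,a)=2A-R(\Z\cap[1,Y],Y),
$$
where $A$ counts the solutions of $uv\equiv a\pmod q$ with $1\le u\le Y$ and
$1\le v\le X/u$. Let $U_j=Y(1+\delta)^{-j}$. The intervals
$I_j=\Z\cap(U_j,U_{j-1}]$, $j\ge1$, partition the range of $u$, and only
$O(\delta^{-1}\log X)$ of them are nonempty. We have
$$
\sum_jR(I_j,X/U_{j-1})\le A\le\sum_jR(I_j,X/U_j).
$$
For $u\in I_j$, both $X/U_{j-1}$ and $X/U_j$ are within $\delta X/u$ of $X/u$,
and the sum of $\delta X/u$ over $u\le Y$ is $O(\delta X\log X)$. Hence
\eqref{eq:box} and~\eqref{eq:balance} yield
$$
D(X;q,a)=\frac1q\sums_{1\le u\le Y}\left(\frac{2X}u-Y\right)
+O\left(\frac{\delta X}q\log^4X\right).
$$
The main term is the same for all reduced classes $a$. It cancels in
$E(X;q,a)$, which is $D(X;q,a)$ minus its mean over these classes.
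By~\eqref{eq:delta},
\[
E(X;q,a)\ll\frac{\delta X}q\log^4X
\le\frac{X^{1-\sigma/4}\log^4X}{q^{1+\sigma}}\ll\frac X{q^{1+\sigma}}.
\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:kl}}\label{sec:kl}

\subsection{Preparations}

The first lemma looks only at the leading coefficient of a polynomial.

\begin{lemma}\label{lem:weyl}
Let $H,T\ge1$. Let $F\in\R[t]$ have degree $m\ge1$ and a rational leading
coefficient whose denominator $Q$ satisfies
$$
m!\,H^{m-1}<Q\le T/H.
$$
Then for every interval $K$ with $|K|\le T$,
$$
\left|\sum_{t\in K}e(F(t))\right|\le4TH^{-2^{1-m}}.
$$
\end{lemma}

\begin{proof}
We use induction on $m$. For $m=1$ we have $Q>1$, and~\eqref{eq:geom} gives
the bound $Q/2\le T/H$.

Let $m\ge2$. For an integer $1\le h<H$, the polynomial $F(t+h)-F(t)$ has
degree $m-1$, and its leading coefficient is $mh$ times that of $F$. The
denominator of this coefficient lies between $Q/(mH)$ and $Q$, so the
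induction hypothesis applies to it.

Put $L=\lceil H\rceil$, and let $z_t=e(F(t))$ for $t\in K$ and $z_t=0$
otherwise. The sum $z_{t+1}+\dots+z_{t+L}$ vanishes for all but at most
$T+H\le2T$ values of $t$. By the Cauchy inequality,
\begin{align*}
\left|\sum_tz_t\right|^2
=\frac1{L^2}\left|\sum_t\sum_{i=1}^Lz_{t+i}\right|^2
&\le\frac{2T}{L^2}\sum_{i,j=1}^L\sum_tz_{t+i}\overline{z_{t+j}}\\
&\le\frac{2T^2}H+8T^2H^{-2^{2-m}},
\end{align*}
where the two terms come from $i=j$ and $i\ne j$. This is at most
$10T^2H^{-2^{2-m}}$, which completes the induction.
\end{proof}

The second lemma writes $S(nw^2,a;q)$ as a sum of few terms, each with a
phase linear in $w$.

\begin{lemma}\label{lem:stat}
Let $k\ge4$, $p\nmid a$ and $n\in\Z$. There is a set $\cB$ of at most
$4(pq)^{1/2}$ reduced residues modulo $q$ such that $\gcd(nb+a\bar b,q)\le2$
for all $b\in\cB$, and
$$
S(nw^2,a;q)=\sum_{b\in\cB}e\left(\frac{w(nb+a\bar b)}q\right)
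$$
for all integers $w$ with $p\nmid w$.
\end{lemma}

\begin{proof}
The substitution $b\mapsto b\bar w$ gives this identity with $b$ running over
all reduced residues. Let $\ell=\lfloor k/2\rfloor$. Replace $b$ by
$b(1+p^{k-\ell}z)$, whose inverse modulo $q$ is $\bar b(1-p^{k-\ell}z)$. This
leaves the sum unchanged and multiplies its general term by
$e(wz(nb-a\bar b)/p^\ell)$. Averaging over $z$ modulo $p^\ell$, we retain
exactly the terms with $b$ in
$$
\cB=\{b\bmod q:\ nb^2\equiv a\pmod{p^\ell}\}.
$$
This set is empty if $p\mid n$. Otherwise it has at most
$4p^{k-\ell}\le4(pq)^{1/2}$ elements, since a unit modulo a prime power has
at most four square roots. For $b\in\cB$ we have
$nb+a\bar b\equiv2nb\pmod{p^\ell}$ with $p\nmid nb$ and $\ell\ge2$, so
$\gcd(nb+a\bar b,q)=\gcd(2,p)$.
\end{proof}

\subsection{Concluding the proof}

Let $m\ge3$ be the least integer with $1/(m-1)\le\lambda$, and put
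$\eta=1/(m^2(m-1))$. Then
\begin{equation}\label{eq:eta}
\frac1m-\eta\ge\frac1{m+1}\qquad\text{and}\qquad
\frac1m+m\eta=\frac1{m-1}\le\lambda.
\end{equation}
Let $P(x)=1+2x+\dots+cx^m$ be the Taylor polynomial of degree $m$ of
$$
\sqrt{1+4x}=1+2x-2x^2+4x^3-10x^4+28x^5-\cdots.
$$
The coefficients after the first are, up to sign, twice the Catalan numbers.
Thus $P\in\Z[x]$, $c\ne0$, and
\begin{equation}\label{eq:P}
P(x)^2\equiv1+4x\pmod{x^{m+1}}\qquad\text{in }\Z[x].
\end{equation}
Choose $k_1\ge4$ so large that
\begin{equation}\label{eq:k1}
2^{k_1\eta-m}\ge2|c|\,m!\qquad\text{and}\qquad
\tau:=2^{1-m}\eta-\frac1{2k_1}>0.
\end{equation}
For $\lambda=1/4$ we have $m=5$, $\eta=1/100$ and $c=28$, so $k_1=4000$ is
admissible and gives $\tau=1/1600-1/8000=1/2000$.

Let $k\ge k_1$ and $H=q^\eta$. Let $r$ be the power of $p$ with
$$
q^{1/m}/H\le r<pq^{1/m}/H,
$$
and put $T=N/r$. By~\eqref{eq:eta} we have $q\mid r^{m+1}$ and
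$q/r^{m-1}\le q^{1/m}H^{m-1}\le N/H$. By~\eqref{eq:k1} we have
$H\ge2|c|\,m!\,p^m$. Therefore
\begin{equation}\label{eq:window}
2|c|\,m!\,H^{m-1}\le(H/p)^m<q/r^m\le T/H.
\end{equation}
In particular $r^m\mid q$ and $T\ge2$.

Split $J$ into at most $4r$ progressions $\{n+4rt:\ t\in K\}$, where $K$ is
an interval with $|K|\le T/4+1\le T$, and fix one of them. The integer
$w=P(r\bar nt)$, defined when $p\nmid n$, satisfies $w\equiv1\pmod p$, and
\eqref{eq:P} together with $q\mid r^{m+1}$ shows that
$$
n+4rt\equiv nw^2\pmod q.
$$
Hence, for $p\nmid n$, Lemma~\ref{lem:stat} gives
$$
\sum_{t\in K}S(n+4rt,a;q)\,e(\theta(n+4rt))
=\sum_{b\in\cB}\sum_{t\in K}e(F_b(t)),
$$
where $\cB$ does not depend on $t$ and
$$
F_b(t)=\frac{nb+a\bar b}q\,P(r\bar nt)+\theta(n+4rt).
$$
If $p\mid n$, the progression consists of multiples of $p$ and contributes
nothing, because the corresponding sets in the proof of Lemma~\ref{lem:stat}
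are empty.

The polynomial $F_b$ has degree $m$ and leading coefficient
$$
\frac{c\,\bar n^m(nb+a\bar b)}{q/r^m}.
$$
As $\gcd(nb+a\bar b,q)\le2$, its denominator $Q$ lies between $q/(2|c|r^m)$
and $q/r^m$. So $m!\,H^{m-1}<Q\le T/H$ by~\eqref{eq:window}, and
Lemma~\ref{lem:weyl} applies. Summing over $b$ and over the progressions, we
find
\begin{align*}
\left|\sum_{n\in J}S(n,a;q)e(\theta n)\right|
&\le4r\cdot4(pq)^{1/2}\cdot4TH^{-2^{1-m}}\\
&=64Nq^{1/2+1/(2k)-2^{1-m}\eta}\le64Nq^{1/2-\tau}.
\end{align*}
Theorem~\ref{thm:kl} follows.\qed

\end{document}
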